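\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fS}{\mathsf S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Local and equivariant $K$-duality]{Local and equivariant $K$-duality for stratified pseudomanifolds and absolute neighbourhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 46L80, 58B34, 57N80, 54C55}
\keywords{Singular spaces, groupoids, Kasparov theory, Poincar\'e duality}

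\begin{document}

\begin{abstract}
Debord and Lescure proved that, for a compact stratified pseudomanifold $X$, the $C^*$-algebra of the $\fS$-tangent space is $K$-dual to $C(X)$. We extend their theorem to non-compact spaces, to families, to proper actions of locally compact groupoids, and to coefficients in any locally trivial bundle or nuclear continuous field over $X$. We then remove the stratification: for every locally compact group $G$, every proper $G$-ANR has an essentially unique dual algebra with the same properties. In particular the Dirac morphism of $G$ has a proper source, which answers a question of Meyer and Nest. In the absence of a group we determine exactly which locally compact spaces have such a dual algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Poincar\'e duality in $K$-theory between a closed manifold and its cotangent bundle is due to Kasparov \cite{Ka} and to Connes and Skandalis \cite{CS}. Kasparov's version says much more than that two algebras are dual. It is local on the manifold, so it survives non-compactness and proper group actions, and this is the form used for the Novikov conjecture. Our subject is this local statement for singular spaces.

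In \cite{DL}, after treating isolated singularities in \cite{DL1}, Debord and Lescure attached to a stratified pseudomanifold $X$ a groupoid $T^\fS X$ and a $K$-homology class $\delta_X$ of $C^*(T^\fS X)$. Their main theorem is that $\delta_X$ induces a duality between $C^*(T^\fS X)$ and $C(X)$ when $X$ is compact. With Rochon, they later interpreted this duality through a pseudodifferential calculus \cite{DLR}. No group acts in these theorems, and there are no coefficient algebras over $X$.

In \cite{EM}, Emerson and Meyer formulated what a dual $P$ of a proper $G$-space $X$ should provide, for a groupoid $G\rightrightarrows Z$. It should give two isomorphisms
\begin{align}
KK_*^{G\ltimes X}(A,C_0(X)\ot_Z B)&\simeq KK_*^G(A\ot_X P,B),\tag{I}\\
KK_*^{G\ltimes X}(A,P\ot_Z B)&\simeq KK_*^G(A,B).\tag{II}
\end{align}
They proved both for bundles of smooth manifolds with boundary and strongly locally trivial $A$; see also \cite{EEK,Tu2}. For simplicial complexes and trivial $A$, they had obtained (I) in \cite{EM1} from the algebra of Kasparov and Skandalis \cite{KS1}. They suggested, in the introduction of \cite{EM}, that the duality of \cite{DL} could be strengthened to (I). More recently, Bunke \cite{Bu} identified the non-equivariant $E$-theory of $C_0(X)$-algebras with a category of sheaves. This gives an abstract Verdier duality in $E$-theory, with a dualizing object that need not come from a separable algebra.

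We prove three results, all in $KK$-theory. The main one (Theorem \ref{thm-main}) is that (I) and (II) hold with $P=C^*(T^\fS X)$ for every proper $G$-bundle of stratified pseudomanifolds, compact or not. The algebra $B$ is arbitrary. The algebra $A$ can be any locally trivial bundle or nuclear continuous field over $X$, with any action of $G$. This contains the theorem of \cite{DL} and confirms the suggestion of \cite{EM}.

The second (Theorem \ref{thm-anr}) shows that the stratification is not needed. If $G$ is a group, every proper $G$-ANR has a dual algebra satisfying (I) and (II), and this algebra is essentially unique. No smoothness, cocompactness or finiteness of dimension is assumed. Applied to the universal proper $G$-space, the theorem gives a Dirac morphism with proper source, whose existence was left open in \cite[\S7]{MN}.

The third (Theorem \ref{thm-iff}) gives the exact range of the duality when there is no group. A space has a local dual if and only if $K^*(L)\to K^*(K)$ has finitely generated image whenever the compact set $K$ lies in the interior of the compact set $L$. This is the $K$-theoretic form of Wilder's property $(P,Q)$ \cite{Wi}.

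The method is to prove (I) only for $A=C_0(O)$ with $O$ open, but after every change of base. This statement is well suited to Mayer--Vietoris arguments, and it implies the full duality formally (Theorem \ref{thm-formal}). The formal step is a $KK$-theoretic version of the adjunction of kernels used in six-functor formalisms \cite{Sch,HM}. For the sheaf theory of locally contractible spaces and ANRs, see \cite{Vo,LV}; none of it is used here. From \cite{DL} we take the construction of the groupoids, and the idea that a tube around a stratum has the same dual as the stratum. We do not use the duality theorem of \cite{DL} or the unfolding process.

We do not know whether Theorem \ref{thm-anr} holds for all groupoids, and we have no equivariant version of Theorem \ref{thm-iff}.

\section{Basic definitions}

\subsection{Around equivariant $KK$-theory}

Spaces are locally compact, Hausdorff and second countable. Algebras are separable and tensor products are maximal. We put $\Sigma A=C_0((0,1))\ot A$, and ``c.p.c.'' means completely positive and contractive. We fix a groupoid $G\rightrightarrows Z$ with a Haar system $\nu$.

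For a $G$-space $X$, an \emph{$X$-algebra} is a $G\ltimes X$-$C^*$-algebra, and $KK^X$ stands for $KK^{G\ltimes X}$. Thus $KK^Z=KK^G$. Kasparov products are written as compositions. If $O\subset X$ is open we set $A(O)=C_0(O)A$. The pull-back to $X$ of a $Z$-algebra $B$ is denoted by $B_X$. We use the following standard facts.

\begin{itemize}
\item[(K1)] The category $KK^X$ is symmetric monoidal for $\ot_X$. In particular the \emph{interchange law} $(f\ot1)(1\ot g)=(1\ot g)(f\ot1)$ holds. A $G$-map $u$ gives a monoidal pull-back functor $u^*$ and a forgetful functor $u_!$, which satisfy the base change and projection formulas \cite{LG}, \cite[\S\S2--3]{EM}. We often omit $u_!$.
\item[(K2)] The functor $KK^X_*(\cdot,B)$ sends countable sums to products. It sends \emph{semisplit} extensions, that is, those with an equivariant $C_0(X)$-linear c.p.c.\ section, to six-term exact sequences \cite{Ka,Tu1}.
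\item[(K3)] If $G$ is a group, $KK^X$ is triangulated \cite{MN}. If moreover $X$ is proper, a morphism between nuclear algebras has a nuclear cone. Indeed, an odd cycle can then be averaged, so its class comes from a semisplit extension of algebras Morita equivalent to the given ones.
\item[(K4)] If $A$ is a nuclear continuous field over a space $T$, every $C_0(T)$-linear surjection onto $A$ has a $C_0(T)$-linear c.p.c.\ section \cite{KS1,Ba}.
\end{itemize}

For proper actions, sections can be made equivariant by the usual averaging (compare \cite{KS2}).

\begin{lemma}\label{lem-average}
Let $X$ be a proper $G$-space, $A$ an $X$-algebra and $E\to A$ a surjection of $Z$-algebras. Assume that the action of $C_0(X)$ on $A$ lifts to an equivariant nondegenerate homomorphism $C_0(X)\to M(E)$ over $Z$. If $E\to A$ has a $C_0(Z)$-linear c.p.c.\ section $\sigma$, then it has an equivariant one.
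\end{lemma}

\begin{proof}
Choose $c_i,\psi_i\in C_c(X)$ with $c_i\ge0$, $0\le\psi_i\le1$ and $\psi_ic_i=c_i$. We can arrange that $\sum_i\int c_i(g^{-1}x)\,d\nu(g)=1$ and that the saturations of the supports of the $\psi_i$ form a locally finite family. For $a\in C_c(X)A$ put
$$\bar\sigma(a)_z=\sum_i\int_{G^z}g\cdot\big(c_i^{1/2}\,\sigma(\psi_i\,g^{-1}a_z)\,c_i^{1/2}\big)\,d\nu^z(g).$$
By properness, the sum is finite and the integrands have compact support. The map $\bar\sigma$ is equivariant and completely positive. The normalization of the $c_i$ makes it contractive and a section.
\end{proof}

\subsection{Generalities about local $K$-duality}

Let $X$ be a proper $G$-space. A \emph{pair} on $X$ consists of a nuclear $X$-algebra $P$ and a class $\delta\in KK^Z(P,C_0(Z))$. For an $X$-algebra $A$ and a $Z$-algebra $B$, the maps in (I) and (II) are
\begin{align*}
\sL_A&:KK^X_*(A,B_X)\to KK^Z_*(A\ot_XP,B),& f&\mapsto(1_B\ot\delta)\circ(f\ot_X1_P),\\
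\sR_A&:KK^X_*(A,P\ot_ZB)\to KK^Z_*(A,B),& f&\mapsto(\delta\ot1_B)\circ f.
\end{align*}
They are natural in $A$ and $B$.

For a $G$-space $T$ we put $h(T;B)=KK^T_*(C_0(T),B_T)$. This group is contravariant in $T$ for all $G$-maps, and it is homotopy invariant. For $O\subset X$ open and invariant, it equals $KK^X_*(C_0(O),B_X)$. So we get a map
$$\sL_O:=\sL_{C_0(O)}:h(O;B)\longrightarrow KK^Z_*(P(O),B).$$

Any $G$-space $Z'$ defines a \emph{base change}. It replaces $G$ by $G\ltimes Z'$, the space $X$ by $X'=Z'\times_ZX$, and the pair by its pull-back, for which we keep the same letters.

\begin{definition}
The pair $(P,\delta)$ is a \emph{tangent algebra} of $X$ if $\sL_O$ is bijective for every base change $Z'$, every invariant open set $O\subset X'$ and every $Z'$-algebra $B$.
\end{definition}

A tangent algebra of $X$ restricts to one of each invariant open subset. The following lemma expresses that the condition is local.

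\begin{lemma}\label{lem-local}
Fix a pair, a base change and $B$. All open sets below are invariant.
\begin{enumerate}
\item If $\sL$ is bijective for $O_1$, $O_2$ and $O_1\cap O_2$, it is bijective for $O_1\cup O_2$.
\item If $O$ is the union of an increasing sequence $(O_n)_{n\geq0}$ and $(\sL_{O_n})_n$ is a pro-isomorphism of towers, then $\sL_O$ is bijective.
\item If $\sL$ is bijective on a family of open sets stable under finite intersections, it is bijective on all unions of its members.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\subset X'\times\RR$ be an invariant open set whose fibres over $X'$ are intervals, and let $O$ be its projection. Then $\Omega\simeq O\times\RR$ over $O$. To see this, work on the metrizable space $X'/G$. Choose a continuous section of $\Omega/G\to O/G$, and integrate along the fibres, starting from this section, the function $1/\min(1,d)$, where $d$ is the distance to the complement of $\Omega/G$.

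For (1), take $\Omega=O_1\times(-\infty,0)\,\cup\,(O_1\cap O_2)\times\RR\,\cup\,O_2\times(0,\infty)$. Restriction to $t=0$ gives an extension
$$0\to\Sigma C_0(O_1)\oplus\Sigma C_0(O_2)\to C_0(\Omega)\to C_0(O_1\cap O_2)\to0.$$
It is semisplit over $X'$, by a bump function of $t$. The five lemma applies.

For (2), take $\Omega=\bigcup_nO_n\times(n,\infty)$ and restrict to the positive integers. We get a semisplit extension of $\bigoplus C_0(O_n)$ by $\bigoplus\Sigma C_0(O_n)$, with boundary $\pm(1-\mathrm{shift})$. Hence the source and the target of $\sL_O$ lie in compatible Milnor sequences. A pro-isomorphism induces isomorphisms on $\varprojlim$ and $\varprojlim^1$, which proves (2).

Assertion (3) follows from (1), (2) and second countability.
\end{proof}

We now describe the coefficient algebras. Let $Y=X\times_ZX$, with projections $q_1,q_2$ and diagonal $\Delta$. We write $A_i=q_i^*A$ and $f_i=q_i^*f$ for algebras and classes over $X$. Consider the $Y$-algebra
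$$C=C_0\big((Y\times(0,1])\setminus(\Delta\times\{1\})\big).$$
It is a semisplit extension of $C_0(Y\setminus\Delta)$ by $\Sigma C_0(Y)$. For an $X$-algebra $A$ we set
$$\wt A=q_{2!}(A_1\ot_YC),\qquad\eps_A:\wt A\to\Sigma A,$$
where $\eps_A$ is the restriction to $\Delta$. The assignment $A\mapsto\wt A$ is a functor on $KK^X$, and $\eps$ is natural by the interchange law.

\begin{definition}
An $X$-algebra $A$ is \emph{admissible} if the multiplication map $A\ot_ZC_0(X)\to A$ has a c.p.c.\ section which is linear for the action of $C_0(X)$ on the second factor. The section is not required to be equivariant.
\end{definition}

\begin{lemma}\label{lem-adm}
\begin{enumerate}
\item Nuclear continuous fields over $X$ are admissible. So are the algebras which, forgetting $G$, are locally on $X$ pull-backs of $C_0(Z)$-algebras.
\item If $A$ is admissible, $\eps_A$ is invertible in $KK^X$.
\item For any $A$, any base change and any invariant open set $O\subset X'$, the map $\eps_A:\wt A(O)\to\Sigma A(O)$ is invertible in $KK^{Z'}$.
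\end{enumerate}
\end{lemma}

\begin{proof}
On any space $U$, take a partition of unity $(\varphi_i)$ in $C_c(U)$, and $\psi_i\in C_c(U,[0,1])$ with locally finite supports and $\psi_i\varphi_i=\varphi_i$. Then $k_U(x,y)=\sum\varphi_i(x)\psi_i(y)$ takes values in $[0,1]$ and equals $1$ on the diagonal. Its support is proper over both factors.

(1) The first case is (K4). In the second case, $A_1\simeq A_2$ over $U\times_ZU$ for small $U$, and $a\mapsto k_U\,q_2^*a$ is a section over $U$. These sections are glued by a partition of unity.

(2) The kernel of $\eps_A$ is the cone $C_0((0,1])\ot A_1(Y\setminus\Delta)$, which is contractible. The suspension of the given section is a section of $\eps_A$. It can be made equivariant by Lemma \ref{lem-average} for the groupoid $G\ltimes X$. Now apply (K2).

(3) Argue as in (2), with the $C_0(Z')$-linear section $a\mapsto k_O\,q_1^*a$.
\end{proof}

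\begin{theorem}\label{thm-formal}
Let $(P,\delta)$ be a tangent algebra of $X$, and $B$ a $Z$-algebra.
\begin{enumerate}
\item For any $X$-algebra $A$ and $g\in KK^Z(A,B)$, there exists $\Lambda(g)\in KK^X(\wt A,\Sigma P\ot_ZB)$ with $(\delta\ot1)\circ\Lambda(g)=g\circ\eps_A$.
\item If $A$ is admissible, $\sL_A$ and $\sR_A$ are bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\delta_1$ for $\delta$ applied to the factor $P_1$. It is linear over the second copy of $X$. Define $\delta_2$ symmetrically. Odd degrees are reached by suspending $B$, so we only consider even classes.

{\bf First part of the proof.} We construct $\theta\in KK^Y(C,\Sigma P_2)$ such that
\begin{align}
\delta_1\circ(1_{P_1}\ot_Y\theta)&=\eps_P&&\text{in }KK^X\text{, through }q_2,\label{T1}\\
\delta_2\circ\theta&=\eps&&\text{in }KK^X\text{, through }q_1,\label{T2}
\end{align}
where $\eps:C\to\Sigma C_0(X)$ is the restriction to $\Delta$.

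View $q_2:Y\to X$ as the base change of $X$ to $Z'=X$. The maps $\sL_Y$ and $\sL_{Y\setminus\Delta}$ are bijective, hence so is $\sL_C$ by the five lemma. For the $X$-algebra $\Sigma P$ in the role of $B$, this is a bijection
$$KK^Y(C,\Sigma P_2)\longrightarrow KK^X(\wt P,\Sigma P).$$
Let $\theta$ be the preimage of $\eps_P$. This is \eqref{T1}.

By Lemma \ref{lem-adm}, $E=q_{1!}C$ is isomorphic to $\Sigma C_0(X)$ in $KK^X$. So $\sL_E$ is injective, over the original base $Z$. By \eqref{T1},
$$\sL_E(\delta_2\circ\theta)=(\delta\ot\delta)\circ(1_{P_1}\ot_Y\theta)=\delta\circ\eps_P=\sL_E(\eps).$$
This proves \eqref{T2}.

{\bf Second part of the proof.} The class $1_{A_1}\ot_Y\theta$ goes from $\wt A$ to $\Sigma A\ot_ZP$. It is linear over $X$ acting on $P$. We put
$$\Lambda(g)=(g\ot1_P)\circ(1_{A_1}\ot_Y\theta).$$
Tensoring \eqref{T2} with $A$ over $X$ gives assertion (1). For $f\in KK^X(A,P\ot_ZB)$, the interchange law and \eqref{T1} give
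$$\Lambda(\sR_Af)=\delta_1\circ(f_1\ot_Y\theta)=\eps_{P\ot B}\circ\wt f=f\circ\eps_A .$$
So if $A$ is admissible, $g\mapsto\Lambda(g)\circ\eps_A^{-1}$ is inverse to $\sR_A$.

Let $\theta'\in KK^Y(C,\Sigma P_1)$ be the image of $\theta$ under the flip of $Y$. The class $1_{A_1}\ot_Y\theta'$ lies in $KK^X(\wt A,\Sigma(A\ot_XP)_X)$. For $g\in KK^Z(A\ot_XP,B)$ put
$$\Lambda'(g)=(g\ot1_{C_0(X)})\circ(1_{A_1}\ot_Y\theta')\in KK^X(\wt A,\Sigma B_X).$$
The flipped identity \eqref{T1}, tensored with $A$ over $X$, gives
$$\sL_{\wt A}(\Lambda'g)=g\circ\delta_2\circ(1_{A_1\ot P_2}\ot_Y\theta')=g\circ(\eps_A\ot_X1_P).$$
The flipped identity \eqref{T2} gives, for $f\in KK^X(A,B_X)$,
$$\Lambda'(\sL_Af)=\delta_1\circ(f_1\ot_Y\theta')=\eps_{B_X}\circ\wt f=f\circ\eps_A.$$
So $g\mapsto\Lambda'(g)\circ\eps_A^{-1}$ is inverse to $\sL_A$.
\end{proof}

\begin{corollary}\label{cor-dual}
Let $(P,\delta)$ be a tangent algebra of $X$.
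\begin{enumerate}
\item With $\Theta=\sL_X^{-1}(1_P)$, the algebra $P$ is an abstract dual of $X$ in the sense of \cite{EM}.
\item If $X\to Z$ is proper and $\Psi:P\ot_ZC_0(X)\to P$ is the multiplication, then $\Psi^*\delta$ is a Dirac element. That is, it is the pairing of a duality between $P$ and $C_0(X)$ in $KK^G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A=D_X$ for a $Z$-algebra $D$. By naturality $\sL_A(g\circ(1_D\ot\Theta))=g$. So the product with $\Theta$ is the bijection $\sL_A^{-1}$, which is (1).

If $X\to Z$ is proper, then $KK^X(D_X,B_X)=KK^Z(D,B\ot_ZC_0(X))$ by \cite[\S5]{EM}. Under this identification, $\sL_A$ is the product with $\Psi^*\delta$. Its bijectivity for all $D$ and $B$ is (2).
\end{proof}

\begin{corollary}\label{cor-unique}
Let $(P,\delta)$ and $(P',\delta')$ be tangent algebras of $X$.
\begin{enumerate}
\item For every invariant open set $O$, the algebras $P(O)$ and $P'(O)$ are canonically $KK^G$-equivalent.
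\item If $P$ and $P'$ are continuous fields over $X$, there is a unique $\varphi\in KK^X(P,P')$ with $\delta'\circ\varphi=\delta$, and it is invertible.
\item If $P$ is continuous over $Z$, then $\Sigma\wt P$ with the class $\delta\circ\Sigma\eps_P$ is a tangent algebra which is continuous over $X$. Here $\Sigma^2P\simeq P$ by Bott periodicity.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Both algebras corepresent $h(O;\cdot)$. (2) Apply the bijectivity of $\sR_P$ and $\sR_{P'}$ to both pairs. (3) The algebra $\wt P$ is an ideal of $C_0((0,1])\ot P_X$, so it is continuous over $X$. The class $\eps_P$ is linear over $X$, so it intertwines the maps $\sL_O$. Lemma \ref{lem-adm}(3) concludes.
\end{proof}

\begin{remark}
Some condition on $A$ is unavoidable. Let $G$ be trivial, and let $A=\CC$ be supported at $x\in X$. A nonzero class in $KK^X(A,P)$ requires a nonzero ideal of $P$ supported at $x$. Since $P$ is separable, this happens for countably many $x$ only. At all other points $\sR_A$ is not onto for $B=\CC$.
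\end{remark}

\subsection{The smooth case}

A \emph{bundle of manifolds} $M\to Z$ is a space covered by charts $U\times\RR^n$, with $U$ open in $Z$. The changes of charts are fibrewise smooth, with jointly continuous derivatives. We assume that $G$ acts properly, with the same regularity.

The fibrewise tangent groupoid \cite[II.5]{Co} gives an extension of $C_0(T^*M)$ by a contractible algebra. It is semisplit by (K4) and Lemma \ref{lem-average}. So it defines $\delta_M=[e_1]\circ[e_0]^{-1}\in KK^Z(C_0(T^*M),C_0(Z))$, where $e_t$ is evaluation at $t$. The next result is due to Kasparov \cite{Ka} and Emerson--Meyer \cite{EM} when $\delta_M$ is replaced by the Dolbeault class. We adapt their argument.

\begin{proposition}\label{prop-smooth}
The pair $(C_0(T^*M),\delta_M)$ is a tangent algebra of $M$.
\end{proposition}

\begin{proof}
Bundles of manifolds are stable under base change and under passing to open subsets. So it suffices to treat $\sL_M$. Put $P=C_0(T^*M)$ and choose an invariant fibrewise metric. Call \emph{tubular} a neighbourhood
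$$W=\{(x,\exp_xv):|v|<\eta(x)\}$$
of the diagonal, where $\eta>0$ is invariant, continuous and smaller than the injectivity radius. Every invariant neighbourhood of the diagonal contains a tubular one.

Through $q_1$, the set $W$ is a bundle of manifolds over $M$, isomorphic to $TM$. Hence the restriction $\delta_W\in KK^M(P_2(W),C_0(M))$ of $\delta_2$ is induced, by the frame bundle, from $\delta_{\RR^n}\in KK^{O(n)}(C_0(T^*\RR^n),\CC)$. This last class is the equivariant analytic index. It sends the Bott element to $1$ \cite{AS}, so it is invertible by Bott periodicity. Thus $\delta_W$ is invertible.

For $g\in KK^Z_*(P,B)$ put $\Gamma(g)=(1\ot g)|_{P_2(W)}\circ\delta_W^{-1}\in h(M;B)$. Let $f\in h(M;B)$. The maps $q_1$ and $q_2$ are homotopic on $W$, so $f_1=f_2$ on $W$. The interchange law then gives
$$\Gamma(\sL_Mf)=\delta_2\circ(1_{P_2(W)}\ot_Wf_2)\circ\delta_W^{-1}=f\circ\delta_W\circ\delta_W^{-1}=f.$$

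In the other direction, $\sL_M(\Gamma g)=g\circ b_W\circ a_W^{-1}$. Here $a_W$ and $b_W$ are the classes from $Q(W)$ to $P$ given by $\delta_2$ and $\delta_1$ respectively, and $Q=P\ot_ZP$. The class $a$ is invertible on tubular sets, and $b$ is invertible on their flips.

Choose $W=W_1\supset W_2\supset W_3\supset W_4$, with $W_3$ tubular and $W_2,W_4$ flips of tubular sets. The inclusions $Q(W_3)\subset Q(W_1)$ and $Q(W_4)\subset Q(W_2)$ are $KK^Z$-equivalences. By the two-out-of-six property, so is $Q(W_2)\subset Q(W_1)$. Therefore $b_W$ is invertible. So both $\Gamma\sL_M$ and $\sL_M\Gamma$ are bijective, and $\sL_M$ is bijective.
\end{proof}

\section{Stratified pseudomanifolds}

\subsection{Definitions}

We use the stratified pseudomanifolds of \cite[\S2]{DL}. They have finite depth $k$ and a dense regular part $X^\circ$, and they need not be compact. We put $E^\circ=E\cap X^\circ$ for $E\subset X$. As in \cite[\S2.3]{DL}, the control data are chosen so that each tube is an open mapping cone over its stratum. It therefore carries radial dilations.

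Strata of equal depth have disjoint tubes, so we group them. Let $S_i$ be the union of the strata of depth $i$, and let $N_i$ be the union of their tubes. On $N_i$ we have the retraction $\pi_i$, the radial function $\rho_i$, and the dilations $r^i_\lambda$ for $\lambda\ge0$. On a regular stratum, the tube is the stratum itself and $\rho_i=0$. The set $X^i=\bigcup_{j\ge i}S_j$ is open and contains $N_i$. The data have the following properties.

\begin{itemize}
\item[(S1)] The map $(\pi_i,\rho_i):N_i\to S_i\times[0,\infty)$ is proper, and the sets $\{\rho_i\le c\}$ are closed in $X^i$. We have $\pi_ir^i_\lambda=\pi_i$, $\rho_ir^i_\lambda=\lambda\rho_i$ and $r^i_0=\pi_i$. For $\lambda>0$, $r^i_\lambda$ is a diffeomorphism on the trace of each stratum.
\item[(S2)] For $i<j$, the set $N_i\cap N_j$ is a union of fibres of $\pi_j$, and $\pi_i,\rho_i$ are constant on these fibres. For $\lambda>0$, the map $r^i_\lambda$ preserves $N_i\cap N_j$ and $\rho_j$, and it commutes with $\pi_j$.
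\end{itemize}

\begin{definition}
A \emph{$G$-bundle of stratified pseudomanifolds} is a $G$-space $X$ such that $X\to Z$ is locally trivial with fibre a stratified pseudomanifold. The transition maps and the elements of $G$ are required to be isomorphisms preserving the control data and the dilations. They must depend continuously on the parameter, together with all their derivatives along strata.
\end{definition}

The sets and maps above then make sense on the total space, and they are invariant. Each $S_i$ is a bundle of manifolds. This notion is stable under base change.

For $G=Z$ it is a family of pseudomanifolds. For a group $G$ it is a single pseudomanifold with an action by automorphisms, for instance a Galois covering of a compact one.

\subsection{The standard projection}

Fix a smooth function $\chi:[0,\infty)\to[0,\infty)$ which vanishes on $[0,1]$, is strictly increasing on $[1,\infty)$, and is the identity on $[2,\infty)$. Define $p_i:X\to X$ by
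$$p_i(z)=r^i_{\chi(\rho_i(z))/\rho_i(z)}(z)\quad\text{on }N_i\setminus S_i,$$
and by the identity elsewhere. The equivariant map $p=p_0\circ\cdots\circ p_k$ is the standard projection of \cite[\S3.3]{DL}. We put
$$O_i=\{\rho_i<1\},\qquad F_i=O_i\setminus\bigcup_{j<i}O_j .$$
The sets $F_i$ partition $X$.

\begin{lemma}\label{lem-preimage}
Let $V\subset S_i$ be invariant and open, and let $\eta:V\to(0,\infty)$ be invariant and continuous. Set
$$U=\{z\in N_i:\pi_i(z)\in V,\ \rho_i(z)<\eta(\pi_i(z))\}.$$
There exist an invariant open set $\wh V\subset S_i$ disjoint from the $O_j$ with $j<i$, a $G$-homeomorphism $\kappa:\wh V\to V$, and an invariant continuous function $b:\wh V\to(1,\infty)$, such that
$$p^{-1}(U)=\{z\in N_i:\pi_i(z)\in\wh V,\ \rho_i(z)<b(\pi_i(z))\}.$$
Moreover $p=\kappa\circ\pi_i$ on $p^{-1}(U)\cap O_i$.
\end{lemma}

\begin{proof}
The map $p_j$ fixes $X\setminus X^j$ and sends $\{\rho_j\le1\}$ to $S_j$. It restricts to a stratum-preserving homeomorphism $X^j\setminus\{\rho_j\le1\}\to X^{j+1}$. By (S2), this homeomorphism preserves $N_l$ and $\rho_l$ and commutes with $\pi_l$ for $l>j$. Also by (S2), $p_j$ preserves $N_l$, $\pi_l$ and $\rho_l$ for $l<j$.

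Let $p'=p_0\circ\cdots\circ p_{i-1}$. By induction, $p'^{-1}(X^i)=X\setminus\bigcup_{j<i}\{\rho_j\le1\}$. The map $p'$ is a homeomorphism from this set onto $X^i$, which preserves $N_i$ and $\rho_i$ and commutes with $\pi_i$.

Take $\wh V=p'^{-1}(V)$, $\kappa=p'|_{\wh V}$ and $b=(\chi|_{[1,\infty)})^{-1}\circ\eta\circ\kappa$. Both claims follow, because $\pi_ip_i=\pi_i$, $\rho_ip_i=\chi\rho_i$, and $p_i=\pi_i$ on $O_i$.
\end{proof}

\section{The tangent groupoid and the $\fS$-tangent space of a bundle}

Let $X$ be a proper $G$-bundle of stratified pseudomanifolds. Let ${}^*\pi_i^*$ denote the pull-back of groupoids by the fibrewise surjective submersion $\pi_i:O_i^\circ\to S_i$. As sets, the groupoids of \cite[\S3.1]{DL} are
$$T^\fS X=\bigcup_i{}^*\pi_i^*(TS_i)|_{F_i^\circ},\qquad
\cG^t_X=T^\fS X\times\{0\}\ \cup\ (X^\circ\times_ZX^\circ)\times(0,1].$$
Their topology is constructed in \cite[\S3.3]{DL}. It is given by local formulas in the control data, a gluing function and a metric on $X^\circ$. We choose the metric invariant, which is possible by properness, and apply these formulas fibrewise. All that we use of the result is the following.

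\begin{itemize}
\item[(T)] $\cG^t_X$ is a locally compact groupoid with Haar system, on which $G$ acts continuously. Over $(0,1]$ it is the product of the fibrewise pair groupoid with $(0,1]$. Over $F_i^\circ\times[0,1]$ it is the restriction of the pull-back by $\pi_i$ of the tangent groupoid of $S_i$.
\end{itemize}

The projection $p$ is constant on the orbits of $T^\fS X$ \cite[\S3.3]{DL}. It therefore makes $P=C^*(T^\fS X)$ an $X$-algebra, and $P(O)$ is the algebra of the restriction of $T^\fS X$ to $p^{-1}(O)^\circ$.

Let $D\subset S_j\cap F_j$ be invariant and locally closed. By (T) and (S2), there is an equivariant Morita equivalence, linear over $D$:
\begin{equation}\label{morita}
C^*\big(T^\fS X|_{\pi_j^{-1}(D)\cap O_j^\circ}\big)\sim C_0(T^*S_j|_D).
\end{equation}

The sets $\bigcup_{l\le j}O_l^\circ=\bigcup_{l\le j}F_l^\circ$ are open and saturated. They give a finite composition series of $P$, with subquotients of the form \eqref{morita} for $D=S_j\cap F_j$. Hence $P$ is nuclear. It is also continuous over $Z$, since an extension of continuous fields is continuous.

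By (K4) and Lemma \ref{lem-average}, the evaluation $e_0:C^*(\cG^t_X)\to P$ is semisplit over $Z$. Its kernel is contractible. The target of $e_1$ is Morita equivalent to $C_0(Z)$, so we can define
$$\delta_X=[e_1]\circ[e_0]^{-1}\in KK^G(C^*(T^\fS X),C_0(Z)).$$
For trivial $G$ and compact $X$, this is the pre-Dirac element of \cite{DL}. The pair $(P,\delta_X)$ is compatible with base change.

\section{Poincar\'e duality for stratified pseudomanifolds}

\begin{theorem}\label{thm-main}
Let $G\rightrightarrows Z$ be a locally compact groupoid with Haar system, and let $X$ be a proper $G$-bundle of stratified pseudomanifolds. Then $(C^*(T^\fS X),\delta_X)$ is a tangent algebra of $X$. Consequently $\delta_X$ induces isomorphisms
\begin{align*}
KK_*^{G\ltimes X}(A,C_0(X)\ot_ZB)&\simeq KK_*^G(A\ot_XC^*(T^\fS X),B),\\
KK_*^{G\ltimes X}(A,C^*(T^\fS X)\ot_ZB)&\simeq KK_*^G(A,B)
\end{align*}
for every $G$-algebra $B$ and every admissible $G\ltimes X$-algebra $A$.
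\end{theorem}

\begin{proof}
The last assertion follows from the first by Theorem \ref{thm-formal}. The hypotheses are stable under base change, so we may take $Z'=Z$. We prove by descending induction on $i$ that $\sL_O$ is bijective for all invariant open sets $O\subset X^i$. There is nothing to prove for $i=k+1$, and $X^0=X$.

{\bf First part of the proof.} We reduce the inductive step to the case of a tube. Let $O\subset X^i$ and $V=O\cap S_i$. By (S1), the set $(\pi_i,\rho_i)(N_i\setminus O)$ is closed in $S_i\times[0,\infty)$. It is invariant and disjoint from $V\times\{0\}$. A partition of unity on $V/G$ then gives an invariant continuous function $\eta>0$ on $V$ such that the set $U$ of Lemma \ref{lem-preimage} lies in $O$.

We have $O=U\cup(O\setminus S_i)$. The open sets $O\setminus S_i$ and $U\setminus S_i$ lie in $X^{i+1}$. By induction and Lemma \ref{lem-local}(1), it suffices to treat $U$. The dilations retract $U$ onto $V$, so
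\begin{equation}\label{retr}
\pi_i^*:h(V;B)\longrightarrow h(U;B)\quad\text{is bijective.}
\end{equation}

{\bf Second part of the proof.} We compute $P(U)$. Put $\wh U=p^{-1}(U)$ and use the notation of Lemma \ref{lem-preimage}. By (S2), $\wh U$ does not meet $O_l$ for $l<i$. For $j\ge i$, let $J_j$ be the ideal of $P(U)$ given by the saturated open set $\wh U^\circ\cap\bigcup_{l\le j}O_l$. Thus
$$J_i\subset J_{i+1}\subset\cdots\subset J_k=P(U).$$

Let $j>i$. The set $\wh U\cap N_j$ is a union of fibres of $\pi_j$. So by \eqref{morita}, $J_j/J_{j-1}$ is Morita equivalent to $C_0(T^*S_j|_{D_j})$, where
$$D_j=\big\{y\in S_j\cap N_i:\ \pi_i(y)\in\wh V,\ \ 1\le\rho_i(y)<b(\pi_i(y)),\ \ y\notin O_l\text{ for }i<l<j\big\}.$$
The conditions $\pi_i(y)\in\wh V$ and $y\notin O_l$ are invariant under the dilations $r^i_\lambda$ with $\lambda>0$. Put $D_j^1=D_j\cap\{\rho_i=1\}$ and $\lambda(y,t)=1+t\,(b(\pi_i(y))-1)$. Then
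$$D_j^1\times[0,1)\to D_j,\qquad(y,t)\mapsto r^i_{\lambda(y,t)}(y)$$
is a $G$-homeomorphism. The differentials of the dilations lift it to $T^*S_j$. Hence
$$C_0(T^*S_j|_{D_j})\simeq C_0([0,1))\ot C_0(T^*S_j|_{D_j^1}),$$
which is equivariantly contractible.

The set $D_j$ is open in the locally trivial bundle $S_j\cap F_j$. So $J_j/J_{j-1}$ is a nuclear continuous field over $Z$. By (K4) and Lemma \ref{lem-average}, the extension $J_{j-1}\subset J_j$ is semisplit over $Z$. By (K2) we conclude that
\begin{equation}\label{incl}
J_i\subset P(U)\quad\text{is a }KK^G\text{-equivalence.}
\end{equation}

The ideal $J_i$ corresponds to $\pi_i^{-1}(\wh V)\cap O_i^\circ$, which is contained in $F_i^\circ$. On this set $p=\kappa\circ\pi_i$, so $J_i$ is a $V$-algebra. For $f\in h(V;B)$ we therefore have
$$\sL_U(\pi_i^*f)|_{J_i}=(1_B\ot\delta_X|_{J_i})\circ(f\ot_V1_{J_i}).$$
By (T), the Morita equivalence \eqref{morita} between $J_i$ and $C_0(T^*\wh V)$ extends to the tangent groupoids, compatibly with $e_0$ and $e_1$. It thus carries $\delta_X|_{J_i}$ to $\delta_{\wh V}$. So it carries the class above to $\sL_{\wh V}(\kappa^*f)$, computed for the bundle of manifolds $\wh V$.

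The map $\sL_{\wh V}\circ\kappa^*$ is bijective by Proposition \ref{prop-smooth}. Together with \eqref{retr} and \eqref{incl}, this shows that $\sL_U$ is bijective.
\end{proof}

\begin{remark}
For trivial $G$ and compact $X$, Corollary \ref{cor-dual}(2) gives back the main theorem of \cite{DL}. By Corollary \ref{cor-unique}, the continuous model $\Sigma\wt P$ of $P=C^*(T^\fS X)$ depends only on the topological $G$-space $X$, up to a canonical equivalence in $KK^{G\ltimes X}$. In \cite{DL}, independence of the stratification is obtained for the global $KK$-type.
\end{remark}

\section{Poincar\'e duality without a stratification}

From now on $G$ is a group and $Z$ is a point. Base changes are still arbitrary $G$-spaces $Z'$.

\subsection{Gluing tangent algebras}

Let $X$ be a proper $G$-space. Consider a countable oriented graph with the following data.
\begin{itemize}
\item For each vertex $v$: a $G$-map $t_v:T_v\to X$ and a tangent algebra $(P_v,\delta_v)$ of $T_v$.
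\item For each edge $e:v\to w$: an invariant open set $T_e\subset T_v$ and a $G$-map $u_e:T_e\to T_w$ with $t_w\circ u_e=t_v$.
\end{itemize}
For $O\subset Z'\times X$, denote by $O_v$ and $O_e$ its preimages in $Z'\times T_v$ and $Z'\times T_e$.

\begin{proposition}\label{prop-glue}
Suppose that for each $Z'$ there is a family $\cO$ of invariant open subsets of $Z'\times X$ with the following properties. It is stable under finite intersections, and every invariant open set is a union of its members. For all $O\in\cO$ and all $B$, the sequence
\begin{equation}\label{graph}
0\to h(O;B)\xrightarrow{(t_v^*)}\prod_vh(O_v;B)\xrightarrow{\ d\ }\prod_eh(O_e;B)\to0
\end{equation}
is exact, where $(df)_e=f_v|_{O_e}-u_e^*f_w$. Then $X$ has a tangent algebra.
\end{proposition}

\begin{proof}
For an edge $e:v\to w$, let $A_e=u_{e!}(P_v(T_e))$. This is a $T_w$-algebra, and we form $\wt A_e$ over $T_w$. Let $\alpha_e:\wt A_e\to\Sigma P_v$ be $\eps_{A_e}$ followed by the inclusion. Theorem \ref{thm-formal}(1), applied to $T_w$, gives $\beta_e\in KK^{T_w}(\wt A_e,\Sigma P_w)$ with
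$$\delta_w\circ\beta_e=\delta_v\circ\alpha_e.$$
Both $\alpha_e$ and $\beta_e$ are linear over $X$. By (K3) there is an exact triangle in $KK^X$, with $P$ nuclear:
$$\bigoplus_e\wt A_e\xrightarrow{\ \alpha-\beta\ }\bigoplus_v\Sigma P_v\longrightarrow\Sigma P\longrightarrow{}$$
The family $(\delta_v)$ vanishes on $\alpha-\beta$. So it comes from a class $\delta\in KK^G(P,\CC)$.

Let $O\in\cO$. Pull the triangle back to $Z'$, restrict it to $O$, and apply $KK^{Z'}_*(\cdot,B)$. Up to suspension, the middle term becomes $\prod h(O_v;B)$, through the maps $\sL_{O_v}$. The first term becomes $\prod h(O_e;B)$, through the maps $\sL_{O_e}$ and Lemma \ref{lem-adm}(3).

Under these identifications, $\alpha_e$ induces the restriction to $O_e$. For $f\in h(O_w;B)$, the interchange law over $T_w$ gives
$$\sL_{O_w}(f)\circ\beta_e=(1_B\ot(\delta_w\circ\beta_e))\circ(f\ot1_{\wt A_e})=\sL_{O_e}(u_e^*f)\circ\eps_{A_e}.$$
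So $\beta_e$ induces $u_e^*$, and $\alpha-\beta$ induces $d$.

Since $d$ is onto, the long exact sequence identifies $KK^{Z'}_*(P(O),B)$ with $\ker d$. The class $\sL_O(f)$ restricts to $\sL_{O_v}(t_v^*f)$ on $P_v$. So $\sL_O$ is bijective by \eqref{graph}. Lemma \ref{lem-local}(3) concludes.
\end{proof}

We will mostly use \emph{towers} $T_0\to T_1\to\cdots$, with $T_e=T_v$ for each edge. For a tower, the exactness of \eqref{graph} means that $h(O;B)=\varprojlim h(O_n;B)$ and that $\varprojlim^1$ vanishes.

\subsection{Absolute neighbourhood retracts}

\begin{definition}
A proper $G$-space $X$ is a \emph{$G$-ANR} if every $G$-map to $X$ from a closed invariant subset of a proper $G$-space extends equivariantly to an invariant neighbourhood.
\end{definition}

For trivial $G$ these are the usual locally compact separable ANRs, such as topological manifolds, locally finite CW-complexes and Hilbert cube manifolds. An invariant open subset of a $G$-ANR is a $G$-ANR.

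\begin{theorem}\label{thm-anr}
Let $G$ be a second countable locally compact group. Every proper $G$-ANR $X$ has a tangent algebra, so that {\rm(I)} and {\rm(II)} hold for all admissible $A$ and all $B$. The tangent algebra can be chosen to be a nuclear continuous field over $X$. It is then unique up to a unique $KK^{G\ltimes X}$-equivalence compatible with $\delta$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-formal} and Corollary \ref{cor-unique}, only existence has to be proved.

{\bf First part of the proof.} We show that having a tangent algebra passes to retracts and to unions.

Let $X$ be an equivariant retract of a space $U$ with a tangent algebra, with maps $\iota:X\to U$ and $r:U\to X$. Take the tower $T_n=U$, with $t_n=r$ and $u_n=\iota r$. For any $O$, the transition map of the tower $h(O_n;B)$ is an idempotent. The map $r^*$ identifies $h(O;B)$ with its image. So \eqref{graph} is exact.

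Let $X=U\cup V$, where $U$ and $V$ are invariant open sets with tangent algebras. Take two vertices $U,V$ and one edge $U\cap V$. Let $\cO$ consist of the invariant open subsets of $Z'\times U$ and those of $Z'\times V$. For these, \eqref{graph} is split exact.

Let $X$ be an increasing union of invariant open sets $U_n$ with tangent algebras. Take the tower $(U_n)$, and let $\cO$ consist of the invariant open sets contained in some $Z'\times U_n$. The towers $h(O_n;B)$ are eventually constant, so \eqref{graph} is exact.

By Proposition \ref{prop-glue}, each of these spaces has a tangent algebra. In particular, it suffices to cover the given $G$-ANR by invariant open sets with tangent algebras.

{\bf Second part of the proof.} We treat the local models. Let $H$ be a maximal compact subgroup of an open almost connected subgroup $G_0\subset G$. Let $E_1,E_2,\dots$ be finite-dimensional orthogonal representations of $H$, with closed unit balls $B_i$. Put $Q_m=B_1\times\dots\times B_m$ and $Q=\prod_iB_i$. We claim that $G\times_HQ$ has a tangent algebra.

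The space $T_n=G\times_H(E_1\times\dots\times E_n)$ is a proper smooth $G$-manifold. Indeed, $G_0$ has a compact normal subgroup with Lie quotient which is small enough to act trivially on $E_1,\dots,E_n$. So $T_n$ has a tangent algebra by Proposition \ref{prop-smooth}.

Let $u_n:T_n\to T_{n+1}$ be the inclusion. Let $t_n:T_n\to G\times_HQ$ be given by the radial retractions $E_i\to B_i$ for $i\le n$, the other coordinates being $0$. Let $\cO$ consist of the preimages of the invariant open sets $O'\subset Z'\times(G\times_HQ_m)$, for all $m$. This family is stable under finite intersections. Every invariant open set is a union of its members, because $G\times_HQ=\varprojlim G\times_HQ_m$ equivariantly.

Let $O\in\cO$ be the preimage of $O'$, and let $n\ge m$. Linear homotopies retract both $O$ and $O_n$ onto $O'$, equivariantly and over $Z'$. Hence $t_n^*:h(O;B)\to h(O_n;B)$ is bijective for $n\ge m$. Proposition \ref{prop-glue} proves the claim.

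Now let $X$ be a proper $G$-ANR. By Abels' slice theorem \cite{Ab}, $X$ is covered by invariant open sets induced from compact subgroups. Every compact subgroup lies in some $H$ as above \cite[\S3]{MN}. So we may take these open sets of the form $U=G\times_HS$.

By the Peter--Weyl theorem, the one-point compactification $S\cup\{\infty\}$ embeds $H$-equivariantly in some $Q$. Then $U$ is closed in $G\times_H(Q\setminus\{\infty\})$. Being a $G$-ANR, it is a retract of an invariant open subset of $G\times_HQ$. By the claim and the first part, $U$ has a tangent algebra, and so has $X$.
\end{proof}

Let $\langle\mathcal{CI}\rangle\subset KK^G$ be the localizing subcategory generated by the algebras induced from compact subgroups. A \emph{Dirac morphism} is a class $\delta\in KK^G(P,\CC)$ with $P\in\langle\mathcal{CI}\rangle$ which is invertible in $KK^H$ for all compact subgroups $H$. Meyer and Nest prove that it exists, and that proper algebras lie in $\langle\mathcal{CI}\rangle$ \cite[Corollary 7.3]{MN}. They ask there whether $P$ can be taken proper.

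\begin{corollary}
Every second countable locally compact group has a Dirac morphism whose source is proper and nuclear. Hence $\langle\mathcal{CI}\rangle$ consists exactly of the algebras which are $KK^G$-equivalent to a proper one.
\end{corollary}

\begin{proof}
Let $M$ be the space of positive measures on $G$ of mass in $(\frac12,1]$, with the weak-$*$ topology. This is the model of \cite{KS2} for the universal proper $G$-space.

It is a $G$-ANR. Indeed, $M$ is convex, so Dugundji's theorem extends a $G$-map defined on a closed invariant subset of a proper $G$-space to a continuous map $\varphi$. For a cut-off function $c$, the map $y\mapsto\int c(g^{-1}y)\,g\varphi(g^{-1}y)\,dg$ is an equivariant extension.

Let $(P,\delta)$ be a tangent algebra of $M$. The algebra $P$ is proper, so $P\in\langle\mathcal{CI}\rangle$. Let $H\subset G$ be compact. The base change $Z'=G/H$ shows that $\sL_M$ is bijective in $H$-equivariant theory. Now $M$ is $H$-contractible, so $\sL_M$ identifies with $\delta^*:KK^H_*(\CC,B)\to KK^H_*(P,B)$. Hence $\delta$ is invertible in $KK^H$, and it is a Dirac morphism.

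Finally, every $A\in\langle\mathcal{CI}\rangle$ is equivalent to $P\ot A$ by \cite{MN}, and this algebra is proper.
\end{proof}

\subsection{The spaces which have a tangent algebra}

In this last subsection $G$ is trivial. We use the universal coefficient theorem (UCT) for the bootstrap class \cite{RS}. We call an algebra $F$ of this class \emph{finite} if $K_*(F)$ is finitely generated. It then has a $K$-dual $F^\vee$, which is also finite.

\begin{theorem}\label{thm-iff}
Let $X$ be a second countable locally compact space.
\begin{enumerate}
\item $X$ has a tangent algebra if and only if $K^*(L)\to K^*(K)$ has finitely generated image for all compact sets $K,L\subset X$ with $K\subset\operatorname{int}L$.
\item If $X$ is compact, it has a pair $(P,\delta)$ for which $\Psi^*\delta$ is a Dirac element if and only if $K^*(X)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
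{\bf Necessity.} Let $O=\operatorname{int}L$ and $\Theta=\sL_O^{-1}(1_{P(O)})$. Every element of $h(O;\CC)$ has the form $g\circ\Theta$. So the image of $K^*(L)\to K^*(K)$ consists of slant products with $\Theta|_K\in K_0(C(K)\ot P(O))$.

Write $K$ as an inverse limit of finite complexes. The class $\Theta|_K$ comes from one of them, so all these slant products come from its finitely generated $K$-theory. This gives the necessity in (1). For (2), use the dual-Dirac element in place of $\Theta$.

{\bf Sufficiency, first part.} Assume the condition in (1). We show that each restriction $C(L)\to C(K)$, with $K\subset\operatorname{int}L$, factors in $KK$ through a finite algebra.

Insert a compact set between $K$ and $L$, so that the restriction is a composite $r_2r_1$ of two restrictions of the same kind. By the UCT, $r_i=f_i+g_i$, where $f_i$ factors through a finite algebra and $g_i$ vanishes on $K$-theory. By the naturality of the UCT, $g_2g_1=0$. So $r_2r_1=r_2f_1+f_2g_1$ factors through a finite algebra.

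In particular, for every open set $U$ the group
$$K^c_*(U)=\varinjlim_{K\subset U\text{ compact}}KK_*(C(K),\CC)$$
is countable.

{\bf Sufficiency, second part.} We construct $P$ by attaching cells, as in Brown's representability theorem.

Let $(A,\delta)$ be any pair, and let $V$ be open with $\overline V$ compact and contained in $U$. For $x\in K_*(A(V))$, let $\hat x\in KK^X_*(C(\overline V),A)$ be $1\ot x$ followed by the multiplication $C(\overline V)\ot A(V)\to A$. Over $U$, this class sends the unit of $C(\overline V)$ to $x$. The formula $x\mapsto\delta\circ\hat x$ defines a homomorphism
$$\gamma_U:K_*(A(U))=\varinjlim_VK_*(A(V))\longrightarrow K^c_*(U).$$
It is natural for classes in $KK^X$ compatible with $\delta$.

Fix a countable basis $\cB$ of relatively compact open sets, stable under finite unions. Represent each element of each $K^c_*(U)$, $U\in\cB$, by a class $\alpha\in KK_*(C(K),\CC)$. Let $A^0$ be the direct sum of the corresponding $X$-algebras $C(K)$, suspended when $\alpha$ is odd. The classes $\alpha$ define $\delta$ on $A^0$, and all the $\gamma_U$ with $U\in\cB$ are onto.

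Suppose that $(A^n,\delta)$ is constructed. Represent each element of each $\ker\gamma_U$, $U\in\cB$, by some $x\in K_*(A^n(V))$, with $V$ large enough that $\delta\circ\hat x=0$. Let $A^{n+1}$ be a nuclear cone of the sum of these countably many classes $\hat x$. Then $\delta$ extends to $A^{n+1}$, and these kernels map to zero in $K_*(A^{n+1}(U))$.

Let $P$ be the homotopy colimit of the $A^n$ in $KK^X$. The class $\delta$ extends to $P$ by the Milnor sequence. For $U\in\cB$, the algebra $P(U)$ lies in the bootstrap class and $\gamma_U$ is bijective.

Under the hypothesis of (2), the same construction can be run with $\cB=\{X\}$. The class $P\to C(X)^\vee$ adjoint to $\Psi^*\delta$ then induces $\gamma_X$ on $K$-theory. It is an equivalence by the UCT, which proves (2).

{\bf Sufficiency, third part.} We check that $(P,\delta)$ is a tangent algebra. By Lemma \ref{lem-local}(3), it suffices to treat products of open sets. After shrinking $Z'$, we may take $O=Z'\times U$ with $U\subset X$ open.

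Exhaust $U$ by sets $V_n\in\cB$ with $K_n=\overline{V_n}\subset V_{n+1}$. By the first part, the restrictions factor as
$$C(K_{n+1})\xrightarrow{a_n}F_n\xrightarrow{b_n}C(K_n)$$
with $F_n$ finite. The classes $a_nb_{n+1}$ make $(F_n)$ a tower interleaved with $(C(K_n))$.

Multiplication followed by $\delta$ is a pairing $C(K_n)\ot P(V_n)\to\CC$. Composed with $b_n$, it gives a morphism of inductive systems $\varphi_n:P(V_n)\to F_n^\vee$. The three systems
$$K_*(P(V_n))\simeq K^c_*(V_n),\qquad KK_*(C(K_n),\CC),\qquad K_*(F_n^\vee)$$
are interleaved. So $(\varphi_n)$ is an ind-isomorphism on $K$-theory. By the UCT, it induces a bijection on $\varinjlim KK_*(D,\cdot)$ for every $D$ in the bootstrap class. By the Yoneda lemma, it is an isomorphism of ind-objects of $KK$.

Let $B$ be a $Z'$-algebra. The tower $h(Z'\times V_n;B)$ is interleaved with
$$h(Z'\times K_n;B)=KK^{Z'}_*(C_0(Z'),B\ot C(K_n)).$$
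It is therefore interleaved with
$$KK^{Z'}_*(C_0(Z'),B\ot F_n)=KK^{Z'}_*(C_0(Z')\ot F_n^\vee,B).$$
On the restriction of a class of $h(Z'\times K_n;B)$, the map $\sL_{Z'\times V_n}$ is the product with the pairing above. So the maps $\sL_{Z'\times V_n}$ correspond to the maps $\varphi_n^*$, and they form a pro-isomorphism. By Lemma \ref{lem-local}(2), $\sL_O$ is bijective.
\end{proof}

\end{document}
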